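\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thrm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Rings over which the finitary incidence algebra determines the poset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Khripchenko and Novikov~\cite{kn} proved that an arbitrary partially ordered set (poset) is determined by its finitary incidence algebra over a field, extending Stanley's theorem~\cite{sta} on locally finite posets. The field can be replaced by a ring without nontrivial idempotents~\cite{khr}. Over general rings the statement fails, even for locally finite posets~\cite{pss,ahr}. One would therefore like to know over exactly which rings it holds.

For isomorphisms fixing the coefficient ring $R$ we answer this question with no restriction on the ring or on the posets. We decide when two finitary algebras are isomorphic (Theorem~\ref{t-match}), and show that the theorem of~\cite{kn} holds over $R$ iff some maximal ideal of $R$ omits a factor of every direct product decomposition of $R$ (Theorem~\ref{t-fixed}). For arbitrary ring isomorphisms we give necessary and sufficient conditions when $R$ is commutative or semiprime (Theorem~\ref{t-comm}), indecomposable (Theorem~\ref{t-ref} and Corollary~\ref{c-ind}), or Noetherian (Theorem~\ref{t-noeth}). In this second setting we do not obtain one criterion covering all rings.

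\section{Definition of matchings}

Rings are associative with identity, and ideals are two-sided. Posets are nonempty, and the coefficient rings $R$, $S$ are nonzero. A nonzero ring is {\it indecomposable} if its only central idempotents are 0 and 1. For central idempotents, $c\le b$ means $cb=c$.

Call a set of segments of a poset $P$ {\it finitary} if each segment of $P$ contains only finitely many of its members $[x,y]$ with $x\ne y$. The formal sums
$$
\alpha=\sum_{x\le y}\alpha(x,y)[x,y],\qquad \alpha(x,y)\in R,
$$
with finitary support form a ring $FI(P,R)$ under convolution~\cite{kn,khr}. For locally finite $P$ this is the incidence ring $I(P,R)$. We put $\alpha(x,y)=0$ for $x\not\le y$, and write $e_{xy}=[x,y]$, $e_x=e_{xx}$ and $e_U=\sum_{x\in U}e_x$. An element $r\in R$ is identified with the scalar $re_P$. The sign $\cong_R$ denotes a ring isomorphism fixing all scalars; for commutative $R$ this is an isomorphism of $R$-algebras.

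We use the following elementary facts freely. The centre of $FI(P,R)$ consists of the diagonal series with central values which are constant on the connected components $P_i$ of $P$. We have $FI(P,R)=\prod_iFI(P_i,R)$. Further, $FI(P,-)$ preserves finite products, and it preserves all products if $P$ is locally finite. Finally,
\begin{equation}\label{e-swap}
FI(C,FI(D,T))\cong FI(D,FI(C,T))
\end{equation}
if $C$ and $D$ are locally finite (both sides are then $I(C\times D,T)$), or if one of them is finite (a finite union of finitary sets is finitary).

A family $(b_i)$ of central idempotents, possibly containing zeros, is a {\it partition} of $R$ if $r\mapsto(rb_i)$ is a bijection of $R$ onto $\prod_iRb_i$. Surjectivity forces the $b_i$ to be orthogonal. Replacing each $b_i$ by a partition of $Rb_i$ gives a partition of $R$. In particular, two partitions $(b_i)$, $(c_j)$ have the common refinement $(b_ic_j)$.

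Call a maximal ideal $M$ {\it fixed} if every partition has a member outside $M$. This member is unique, since central idempotents become 0 or 1 in $R/M$. A ring with no fixed maximal ideal is called {\it diffuse}; this includes the zero ring.

\medskip

{\bf Example.} If $R$ is not a product of infinitely many nonzero rings, for instance if $|R|<2^{\aleph_0}$, then all its maximal ideals are fixed. In the ring of continuous real functions on a space, the ideal of a point is fixed. On the other hand, complete atomless Boolean rings are diffuse, and so is the ring of measurable functions on $[0,1]$ modulo null functions. In these rings a maximal orthogonal family of nonzero idempotents of any maximal ideal is a partition.

\begin{lem}\label{l-prod}
A direct product of rings is diffuse iff all its factors are diffuse.
\end{lem}

{\bf Proof.} A fixed ideal of $\prod R_i$ omits the identity $1_i$ of some factor, so it has the form $M=M_i\times\prod_{j\ne i}R_j$. Every partition of the product projects to a partition of $R_i$, and every partition of $R_i$ extends to one of the product by adding $1-1_i$. Hence an ideal $M$ of this form is fixed iff $M_i$ is fixed. $\blacksquare$

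\medskip

An {\it $R$-matching} of posets $P$ and $Q$ is a matrix $(b_{xu})_{x\in P,\,u\in Q}$ all of whose rows and columns are partitions of $R$, and such that
\begin{equation}\label{e-order}
b_{xu}b_{yv}\ne0\quad\Longrightarrow\quad(x\le y\Longleftrightarrow u\le v).
\end{equation}
This is a version of the notion of a Boolean-valued isomorphism. Segments $[x,y]$ and $[u,v]$ are {\it linked} if $b_{xu}b_{yv}\ne0$. The matching is {\it finitary} if, for every finitary set of segments of either poset, the segments linked with its members form a finitary set. For locally finite $P$ and $Q$ this is automatic.

\begin{lem}\label{l-point}
If $P$ and $Q$ have an $R$-matching and $R$ is not diffuse, then $P\cong Q$.
\end{lem}

{\bf Proof.} Let $M$ be fixed. The relation $b_{xu}\notin M$ is a bijection between $P$ and $Q$. Two central idempotents outside $M$ have a nonzero product, so it is an isomorphism by~\eqref{e-order}. $\blacksquare$

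\section{Properties of finitary rings}\label{s-prop}

The first lemma is Theorem~3 of~\cite{kn}, which remains true over any ring.

\begin{lem}\label{l-diag}
Let $\alpha\in FI(P,R)$ be an idempotent with diagonal part $\varepsilon$. Then $\beta=\varepsilon\alpha+(1-\varepsilon)(1-\alpha)$ is invertible, its diagonal values are 1, and $\alpha=\beta^{-1}\varepsilon\beta$.
\end{lem}

{\bf Proof.} Clearly $\beta\alpha=\varepsilon\beta$, and $\rho=1-\beta$ has zero diagonal. Inside any segment $\rho$ has finite support and so is nilpotent. Thus $\sum_{n\ge0}\rho^n$ is a finitary series inverse to $\beta$. $\blacksquare$

\medskip

Whenever a ring isomorphism $FI(P,R)\cong FI(Q,S)$ is given, we regard the two rings as one ring $A$. The symbols $e_{xy}$, $e_x$, $e_U$, $\alpha(x,y)$ refer to the first presentation, and $f_{uv}$, $f_u$, $f_V$, $\alpha\langle u,v\rangle$ to the second. Define the idempotents
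$$
b_{xu}=f_u(x,x)\in R,\qquad b'_{xu}=e_x\langle u,u\rangle\in S.
$$
For $r\in R$ and $s\in S$ we have
\begin{align}
(f_u\cdot re_{xy}\cdot f_v)(x,y)&=b_{xu}\,r\,b_{yv}\qquad(x\le y),\label{e-b}\\
(e_x\cdot sf_{uv}\cdot e_y)\langle u,v\rangle&=b'_{xu}\,s\,b'_{yv}\qquad(u\le v).\label{e-bb}
\end{align}
Let $\varepsilon_x=\sum_ub'_{xu}f_u$. The conjugation of Lemma~\ref{l-diag} maps $e_xAe_x\cong R$ onto $\varepsilon_xA\varepsilon_x$ without changing the values at $\langle u,u\rangle$. Hence the homomorphism
$$
\theta_x:R\to\prod_{u\in Q}b'_{xu}Sb'_{xu},\qquad r\mapsto\bigl((re_x)\langle u,u\rangle\bigr)_u
$$
is surjective. It is bijective if all elements of $\varepsilon_xA\varepsilon_x$ are diagonal over $Q$.

The next lemma compares the finitary conditions of the two presentations.

\begin{lem}\label{l-baire}
Let $[x_n,y_n]$, $n\in\mathbb N$, be distinct segments of $P$ forming a finitary set, and let $\alpha_n\in e_{x_n}Ae_{y_n}$. Let $[u_n,v_n]$ be distinct segments of $Q$ with $u_n<v_n$ and $\alpha_n\langle u_n,v_n\rangle\ne0$. Then no segment of $Q$ contains all the $[u_n,v_n]$.
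\end{lem}

{\bf Proof.} For $t\in\{0,1\}^{\mathbb N}$ form the series $\gamma_t=\sum t_n\alpha_n\in FI(P,R)$. As $f_u$ and $f_v$ are finitary over $P$, each value $(f_u\gamma_tf_v)(x,y)$ depends on finitely many $t_n$. So the set $G_n=\{t\mid f_{u_n}\gamma_tf_{v_n}\ne0\}$ is open. Of two sequences differing exactly at the place $n$, at least one lies in $G_n$. Hence $\bigcup_{n\ge m}G_n$ is open and dense for each $m$. By Baire's theorem some $t$ lies in infinitely many $G_n$. Since $\gamma_t$ is finitary over $Q$, the assertion follows. $\blacksquare$

\medskip

The rest of this section is needed only in Section~\ref{s-ind}. For any ring $A$, let $L(A)$ be the set of two-sided ideals of the form $Ae$ with $e^2=e$. The condition on $e$ is $eA(1-e)=0$; such idempotents are known as semicentral~\cite{bhkp}. For members of $L(A)$ we have $Ae\cap Af=Aef$ and $Ae+Af=A(e+f-ef)$. Indeed, in both cases the indicated generator lies in the ideal on the left and is a right identity for it. So $L(A)$ is a bounded lattice. It is distributive, because intersection in it coincides with the product of ideals.

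We apply Priestley's theorem~\cite{pri}. The prime filters of a bounded distributive lattice, ordered by inclusion, form a compact Hausdorff space. The lattice is identified with the lattice of all clopen up-sets of this space, and differences of such sets form a base of the topology. We denote the spaces of $L(A)$, $L(R)$, $L(S)$ by $\Omega$, $X$, $Y$.

Call an ordered space {\it unsplit} if no proper nonempty clopen subset is both an up-set and a down-set. On such a space, a locally constant function which takes equal values at comparable points is constant. If $R$ is indecomposable, then $X$ is unsplit.

A {\it layer} is a set $N=U\setminus V$, where $V\subseteq U$ are clopen up-sets. Layers are clopen and convex, and the intersection of two layers is a layer. Viewing $U$ and $V$ as ideals, we get a left module $U/V$. Up to isomorphism it depends only on $N$: if also $N=U'\setminus V'$, then both quotients are isomorphic to $(U\cap U')/(V\cap V')$.

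We say that an idempotent $t$ {\it represents} $N$ if $At\cong U/V$. Such idempotents exist. Namely, if $U=Ag$ and $V=Ah$, then after replacing $h$ by $gh$ we have $gh=hg=h$, and $g-h$ represents $N$. The idempotents representing $N$ form one class under the usual equivalence: $t\sim t'$ iff $t=aa'$ and $t'=a'a$ for some $a\in tAt'$, $a'\in t'At$. For two of them $tAt\cong t'At'$, and $tAt'\ne0$ if $N\ne\varnothing$.

\begin{lem}\label{l-space}
Let $A=FI(Q,S)$. The space $Q\times Y$, with $Q$ discrete and with the product order, is an open dense ordered subspace of $\Omega$. Intersection with $Q\times Y$ is a bijection between the clopen up-sets of the two spaces. Moreover:

{\rm(a)} $\{u\}\times Y$ is a layer of $\Omega$, represented by $f_u$.

{\rm(b)} Let $N$ be a layer of $\Omega$. The closure of a relatively clopen up-set (down-set) of $N\cap(Q\times Y)$ is a clopen up-set (down-set) of $N$. In particular, if $N$ is unsplit, then so is $N\cap(Q\times Y)$.

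{\rm(c)} The sections $N(u)=\{\eta\mid(u,\eta)\in N\}$ of a layer $N$ are layers of $Y$. An idempotent $\tau$ represents $N$ iff $\tau\langle u,u\rangle$ represents $N(u)$ for every $u$.
\end{lem}

{\bf Proof.} By Lemma~\ref{l-diag}, each member of $L(A)$ is generated by a diagonal idempotent $g=\sum g_uf_u$. The equality $gA(1-g)=0$ says that $g_uS(1-g_v)=0$ for $u\le v$, that is, $(Sg_u)$ is an increasing family in $L(S)$. Also
$$
Ag=\{\alpha\mid\alpha\langle u,v\rangle\in Sg_v\text{ for all }u\le v\}.
$$
So $L(A)$ is isomorphic to the lattice of increasing families, which is the lattice of clopen up-sets of $Q\times Y$.

Send a point of $Q\times Y$ to the filter of the clopen up-sets containing it. This is a continuous order embedding into $\Omega$. Its image meets every nonempty layer, and so is dense. The image of $\{u\}\times Y$ is compact, and it is dense in the layer given by the ideals $Af_{\{v\ge u\}}$ and $Af_{\{v>u\}}$. Hence it equals this layer. This proves the first assertions and (a).

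(b) Let $N=U\setminus V$, and let $G$ be a relatively clopen up-set of $N\cap(Q\times Y)$. Then $G\cup(V\cap(Q\times Y))$ is a clopen up-set of $Q\times Y$, so it is cut out by some $U'\in L(A)$. By density the closure of $G$ is $U'\cap N$. For down-sets take complements.

(c) Write $U(u)=Sg_u$ and $V(u)=Sh_u$ with $g_uh_u=h_ug_u=h_u$. Then $\sum(g_u-h_u)f_u$ represents $N$, and its diagonal values represent the $N(u)$. It remains to note that, by Lemma~\ref{l-diag}, two idempotents of $A$ are equivalent iff their diagonal values are equivalent at every $u$. $\blacksquare$

\section{The isomorphism problem for algebras}

Parmenter, Schmerl and Spiegel~\cite{pss} connected isomorphisms of incidence algebras over commutative rings with back-and-forth equivalence of posets, and obtained counterexamples over suitably chosen rings. Here the ring is prescribed and arbitrary.

\begin{thrm}\label{t-match}
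For any ring $R$ and posets $P$, $Q$, we have $FI(P,R)\cong_RFI(Q,R)$ iff $P$ and $Q$ have a finitary $R$-matching.
\end{thrm}

{\bf Proof.} \emph{Necessity.} We use the notation of Section~\ref{s-prop}. Since $e_x$ and $f_u$ commute with scalars, $b_{xu}$ and $b'_{xu}$ are central. Evaluating
\begin{equation}\label{e-efe}
e_xf_ue_x=b_{xu}e_x
\end{equation}
at $\langle u,u\rangle$ gives $b'_{xu}=b_{xu}b'_{xu}$. By symmetry $b_{xu}=b'_{xu}$.

Now $\theta_x(r)=(rb_{xu})_u$. If $\theta_x(r)=0$, then $r\varepsilon_x=0$. The conjugating element of Lemma~\ref{l-diag} commutes with scalars, so $re_x=0$ and $r=0$. Thus $\theta_x$ is bijective, and the rows of $(b_{xu})$ are partitions. By symmetry so are the columns.

If $b_{xu}b_{yv}\ne0$ and $x\le y$, then $f_ue_{xy}f_v\ne0$ by~\eqref{e-b}. Hence $u\le v$ and $e_{xy}\langle u,v\rangle\ne0$. Together with the symmetric statement this gives~\eqref{e-order}.

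Suppose that infinitely many segments $[u,v]$, $u<v$, inside one segment of $Q$ are linked with members of a finitary set $\Sigma$. A single $[x,y]\in\Sigma$ is linked with only finitely many of them, because $e_{xy}$ is finitary over $Q$. So we can choose distinct $[x_n,y_n]\in\Sigma$ linked with distinct $[u_n,v_n]$ among them. This contradicts Lemma~\ref{l-baire} for $\alpha_n=e_{x_ny_n}$. By symmetry the matching is finitary.

\emph{Sufficiency.} Let $(b_{xu})$ be a finitary matching. For fixed $u,v$ the family $(b_{xu}b_{yv})_{x,y}$ is a partition. So for each $\alpha\in FI(P,R)$ there is a unique function $\alpha'$ on $Q\times Q$ such that
\begin{equation}\label{e-transfer}
\alpha'(u,v)\,b_{xu}b_{yv}=\alpha(x,y)\,b_{xu}b_{yv}\quad\text{for all }x,y,u,v.
\end{equation}
If $\alpha'(u,v)\ne0$, then $u\le v$ and $[u,v]$ is linked with a segment in the support of $\alpha$. Hence $\alpha'\in FI(Q,R)$. The map $\alpha\mapsto\alpha'$ is additive, and it is bijective since~\eqref{e-transfer} is symmetric. It fixes scalars, since $b_{xu}b_{yv}\ne0$ implies that $x=y$ iff $u=v$.

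It remains to prove, for $b=b_{xu}b_{yv}$, that
\begin{equation}\label{e-mult}
b\sum_z\alpha(x,z)\beta(z,y)=b\sum_w\alpha'(u,w)\beta'(w,v).
\end{equation}
Let $P'$ and $Q'$ be the finite sets of indices of the nonzero terms. Take a common refinement of $(b,1-b)$, the rows indexed by $P'$ and the columns indexed by $Q'$. Let $c\le b$ be a nonzero member of it. The relation $c\le b_{zw}$ is a bijection between a set containing $P'$ and a set containing $Q'$. By~\eqref{e-transfer}, corresponding terms become equal after multiplication by $c$. As this holds for all such $c$, we obtain~\eqref{e-mult}. $\blacksquare$

\medskip

The posets in the next proof are obtained by twisting affine spaces over $\mathbb F_2$, a familiar way of producing nearly isomorphic structures (compare~\cite{cfi}). For the related question of structures made isomorphic by a given forcing, see~\cite{she}.

\begin{thrm}\label{t-fixed}
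For any ring $R$ the following are equivalent:

{\rm(i)} $FI(P,R)\cong_RFI(Q,R)$ implies $P\cong Q$ for all posets $P$, $Q$;

{\rm(ii)} the same holds for connected posets without three-element chains;

{\rm(iii)} $R$ has a fixed maximal ideal.
\end{thrm}

{\bf Proof.} Theorem~\ref{t-match} and Lemma~\ref{l-point} give (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Assume (ii).

\medskip

1) Let $\Pi$ be the set of partitions without zero members, regarded as subsets of $R$. It is directed by refinement. If $\sigma$ refines $\pi$, let $p_{\sigma\pi}:\sigma\to\pi$ send each member to the member above it. Let $V_\pi$ be the $\mathbb F_2$-space with basis $\pi$, and extend $p_{\sigma\pi}$ linearly. The extension preserves the sum of the coordinates.

For $i\in\mathbb F_2$ form a graph whose vertices are the pairs $(\pi,a)$, where $a\in V_\pi$ has coordinate sum $i$. Join $(\sigma,a)$ to $(\pi,p_{\sigma\pi}a)$ whenever $\sigma$ properly refines $\pi$. Choose distinct nonzero cardinals $\kappa_\pi$, $\pi\in\Pi$. Let the poset $P_i$ consist of the vertices, the edges, and the triples $(\pi,a,k)$, where $(\pi,a)$ is a vertex and $k<\kappa_\pi$ is an ordinal. An edge lies above its two ends, a triple $(\pi,a,k)$ lies above $(\pi,a)$, and there are no other strict relations.

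The poset $P_i$ has no three-element chains. It is connected, since the only vertex with $\pi=\{1\}$ is joined to all other vertices. Define the {\it level} of $(\pi,a)$ and of $(\pi,a,k)$ to be $\pi$, and the level of an edge to be the finer of the levels of its ends.

\medskip

2) Let $x\in P_i$, and let $c\ne0$ be a central idempotent below a member of the level of $x$. Define $x^c\in P_{i+1}$ by replacing each vertex $(\pi,a)$ occurring in $x$ with $(\pi,a+c_\pi)$, where $c_\pi$ is the member of $\pi$ above $c$. This operation preserves levels and, where defined, the order. Also $(x^c)^c=x$.

For $x\in P_0$ and $u\in P_1$, put $b_{xu}=b$ if $u=x^b$ for a member $b$ of the level of $x$; there is at most one such $b$. Otherwise put $b_{xu}=0$. The nonzero entries of any row or column are the members of the corresponding level, each taken once. If $c=b_{xu}b_{yv}\ne0$, then $u=x^c$ and $v=y^c$, so~\eqref{e-order} holds. Thus we have an $R$-matching of two locally finite posets. By Theorem~\ref{t-match} and (ii), $P_0\cong P_1$.

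\medskip

3) The vertices are the minimal elements, and the triples are the elements with exactly one element strictly below them. So an isomorphism $P_0\to P_1$ preserves adjacency of vertices, and by the choice of the $\kappa_\pi$ it preserves their levels. It therefore sends the vertices $(\pi,0)$ to vertices $(\pi,a_\pi)$ with $a_\pi\ne0$ and $p_{\sigma\pi}a_\sigma=a_\pi$. The coefficient of $b\in\pi$ in $a_\pi$ depends only on $b$, because $\pi$ refines $\{b,1-b\}\setminus\{0\}$. Denote it by $\mu(b)$, and put
$$
H_\pi=\{b\in\pi\mid\mu(c)=1\text{ for some nonzero central idempotent }c\le b\}.
$$
Then $H_\pi\ne\varnothing$ and $p_{\sigma\pi}H_\sigma\subseteq H_\pi$. Splitting each $b\in H_\pi$ into such a $c$ and $b-c$, and omitting zeros, gives $\sigma\in\Pi$ for which $a_\sigma$ has at least $|H_\pi|$ nonzero coordinates. Hence $H_\pi$ is finite.

An inverse limit of nonempty finite sets over a directed set is nonempty. So there are $b_\pi\in\pi$ with $b_\sigma\le b_\pi$ whenever $\sigma$ refines $\pi$. The proper ideals $R(1-b_\pi)$ form a directed family. A maximal ideal containing their union omits every $b_\pi$, and hence is fixed. $\blacksquare$

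\section{The isomorphism problem over commutative rings}

We say that $R$ {\it determines posets} if a ring isomorphism $FI(P,R)\cong FI(Q,R)$ always implies $P\cong Q$. In the locally finite case, Froelich~\cite{fro} treated products of indecomposable commutative rings. We consider all rings satisfying the following condition, which also occurs in~\cite{kt}:
\begin{equation}\label{e-C}
e^2=e,\quad eR(1-e)=0\quad\Longrightarrow\quad e\text{ is central}.
\end{equation}
It passes to direct factors. It holds in commutative rings and in rings without nontrivial idempotents. It also holds in semiprime rings, since for such an $e$ the set $(1-e)Re$ is an ideal with zero square.

\begin{lem}\label{l-conn}
Let $R$ and $S$ satisfy~\eqref{e-C}, let $P$ and $Q$ be connected, and let $FI(P,R)\cong FI(Q,S)$. Then $R\cong S$, and $P$ and $Q$ have an $R$-matching.
\end{lem}

{\bf Proof.} By connectedness we may identify the centres of $R$, $A$ and $S$. For an up-set $U\subseteq P$ we have $e_UA(1-e_U)=0$. The map $\alpha\mapsto\alpha\langle u,u\rangle$ is a homomorphism onto $S$, so $e_U\langle u,u\rangle$ is central. Since $e_x$ is a difference of two such $e_U$, the idempotent $b'_{xu}$ is central. Likewise $b_{xu}$ is central. As in Theorem~\ref{t-match}, \eqref{e-efe} now gives $b_{xu}=b'_{xu}$, and~\eqref{e-b} gives~\eqref{e-order}.

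Let $u<v$ and $V=\{w\mid w\ge v\}$. The ring $\varepsilon_xA\varepsilon_x\cong R$ satisfies~\eqref{e-C}, so $\varepsilon_xf_V$ is central in it. For $\alpha$ in this ring,
$$
f_u\alpha f_v=f_u\alpha f_Vf_v=f_uf_V\alpha f_v=0.
$$
Hence $\theta_x:R\to\prod_uSb_{xu}$ is an isomorphism, and it is linear over the common centre. A partition of $S$ decomposes every $Sb_{xu}$ as a product, and therefore is a partition of $R$. By symmetry $R$ and $S$ have the same partitions.

For fixed $x$ the idempotents $b_{xu}=f_u(x,x)$ are orthogonal, so $\theta_x(b_{xu})$ is the identity of the factor $Sb_{xu}$. Thus the rows are partitions, and by symmetry so are the columns. Finally, $R\cong\prod_uSb_{xu}\cong S$. $\blacksquare$

\begin{thrm}\label{t-comm}
A ring $R$ satisfying~\eqref{e-C} fails to determine posets iff there are cardinals $\kappa\ne\lambda$, a ring $T$ and diffuse rings $T_1$, $T_2$ such that
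$$
R^\kappa\cong T\times T_1,\qquad R^\lambda\cong T\times T_2.
$$
Here the cardinal 0 and zero rings are allowed.
\end{thrm}

{\bf Proof.} \emph{Necessity.} Let $A=FI(P,R)=FI(Q,R)$ with $P\not\cong Q$. Let $P_i$ $(i\in I)$ and $Q_j$ $(j\in J)$ be the connected components. For the central idempotent $z_{ij}=e_{P_i}f_{Q_j}$ put $R_{ij}=Rz_{ij}(x,x)$ and $R'_{ij}=Rz_{ij}\langle u,u\rangle$, where $x\in P_i$, $u\in Q_j$. Then
$$
FI(P_i,R_{ij})\cong Az_{ij}\cong FI(Q_j,R'_{ij}).
$$
By Lemmas~\ref{l-conn} and~\ref{l-point}, $R_{ij}\cong R'_{ij}$, and this ring is diffuse if $P_i\not\cong Q_j$. (For $z_{ij}=0$ both statements are trivial.) From $A=\prod_jAf_{Q_j}$ we get $R\cong e_xAe_x\cong\prod_jR_{ij}$ for each $i$. Similarly $R\cong\prod_iR_{ij}$ for each $j$.

For some connected poset $C$, the sets $I'=\{i\mid P_i\cong C\}$ and $J'=\{j\mid Q_j\cong C\}$ have different cardinalities $\kappa$ and $\lambda$. Let $T$, $T_1$, $T_2$ be the products of the $R_{ij}$ over $I'\times J'$, $I'\times(J\setminus J')$ and $(I\setminus I')\times J'$ respectively. The last two are diffuse by Lemma~\ref{l-prod}.

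\emph{Sufficiency.} The ring $T_1\times T_2$ is diffuse. By Theorem~\ref{t-fixed} there are connected locally finite posets $C\not\cong D$ with $I(C,T_k)\cong I(D,T_k)$ for $k=1,2$. (If $T_1=T_2=0$, take any two finite chains of different sizes.) Let $P$ be the disjoint union of $\kappa$ copies of $C$ and $\lambda$ copies of $D$, and let $Q$ be that of $\lambda$ copies of $C$ and $\kappa$ copies of $D$. Then $P\not\cong Q$, while
$$
I(P,R)\cong I(C,T)\times I(C,T_1)\times I(D,T)\times I(D,T_2).
$$
The ring $I(Q,R)$ is given by the same formula with $T_1$ and $T_2$ interchanged. So the two rings are isomorphic. $\blacksquare$

\begin{cor}
Let $R$ satisfy~\eqref{e-C} and not be a product of infinitely many nonzero rings; for example, let $R$ be countable and commutative. Then $R$ determines posets iff the rings $R,R^2,R^3,\ldots$ are pairwise non-isomorphic.
\end{cor}

{\bf Proof.} By Lemma~\ref{l-prod}, no power of $R$ has a nonzero diffuse direct factor. So the condition of Theorem~\ref{t-comm} reads $R^\kappa\cong R^\lambda$. Under such an isomorphism each coordinate idempotent of one side has nonzero product with at least one, and only finitely many, of those of the other side. Hence $\kappa=\lambda$, or both are positive integers. $\blacksquare$

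\section{The isomorphism problem over indecomposable rings}\label{s-ind}

Without~\eqref{e-C}, an isomorphism can move a direct factor of the poset into the coefficient ring, as in~\eqref{e-swap}. Haack~\cite{haa} showed that, for finite posets and indecomposable semiperfect rings, this accounts for all pairs of isomorphic incidence rings. We remove both the finiteness and the semiperfectness. For related refinement results on function lattices see~\cite{jm}.

We use Hashimoto's theorem~\cite{has} in its strict form (see~\cite[Section 5.6]{mmt}). {\it Given an isomorphism $P\times X_1\to Q\times Y_1$ of connected posets, there are decompositions $P\cong W\times C$, $X_1\cong D\times Z$, $Q\cong W\times D$, $Y_1\cong C\times Z$ under which it becomes $((w,c),(d,z))\mapsto((w,d),(c,z))$.}

Over indecomposable rings, an isomorphism pairs off the indecomposable direct factors $FI(P_i,R)$ and $FI(Q_j,S)$. So it is enough to consider connected posets.

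\begin{thrm}\label{t-ref}
Let $R$, $S$ be indecomposable rings and $P$, $Q$ connected posets. Then $FI(P,R)\cong FI(Q,S)$ iff there are a ring $T$ and posets $W$, $C$, $D$ such that
$$
P\cong W\times C,\quad Q\cong W\times D,\quad R\cong FI(D,T),\quad S\cong FI(C,T),
$$
and one of the following holds:

{\rm(i)} $|C|=|D|=1$;

{\rm(ii)} $W$, $C$ and $D$ are locally finite;

{\rm(iii)} $|W|=1$, and $C$ or $D$ is finite.
\end{thrm}

{\bf Proof.} \emph{Sufficiency.} Case (i) is trivial. In case (ii) both rings are isomorphic to $I(W\times C\times D,T)$. Case (iii) is~\eqref{e-swap}.

\emph{Necessity.} By Lemma~\ref{l-space}, both $P\times X$ and $Q\times Y$ are open dense subspaces of $\Omega$. The spaces $X$ and $Y$ are unsplit. Write $q_x(\xi)=u$ if $(x,\xi)\in\{u\}\times Y$. The function $q_x$ is defined on a dense open subset of $X$, and its fibres are clopen in $X$. Where defined, $q_x(\xi)$ is increasing in $x$ and in $\xi$. Steps 1--4 use only the topology and the order, and the properties they use are preserved when all orders are reversed.

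\medskip

1) {\it Let $x\le x'$ and $\xi\le\xi'$. If $u=q_{x'}(\xi)$ and $v=q_x(\xi')$ are defined and comparable, then $q_x(\xi)$ and $q_{x'}(\xi')$ are defined and equal $\min(u,v)$ and $\max(u,v)$ respectively.}

Put $m=\max(u,v)$, $(x',\xi)=(u,\eta)$, $(x,\xi')=(v,\zeta)$ and $\omega=(x',\xi')$. Let $U$ and $V$ be the clopen up-sets of $\Omega$ extending $\{w\ge m\}\times Y$ and $\{w>m\}\times Y$. Since $\omega$ lies above $(u,\eta)$ and $(v,\zeta)$, it lies in $U$.

Suppose that $\omega\in V$. Let $V(x')\subseteq X$ be the section of $V$ at $x'$, and let $U_1$, $U_2$ be the clopen up-sets extending $\{y\ge x'\}\times X$ and $P\times V(x')$. Then $(u,\eta)\in U_1$, $(v,\zeta)\in U_2$ and $U_1\cap U_2\subseteq V$. So the sections $U_1(m),U_2(m)\subseteq Y$ are disjoint and contain $\eta$ and $\zeta$ respectively. The clopen up-sets extending $Q\times U_1(m)$ and $Q\times U_2(m)$ are then disjoint, yet both contain $\omega$. This contradiction shows that $\omega\in U\setminus V=\{m\}\times Y$. The assertion on the minimum is dual.

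\medskip

2) {\it If $x\le x'$ and $q_x$, $q_{x'}$ agree at one point, then $q_x=q_{x'}$.}

Let $E$ be the set where both functions are defined and agree. It is relatively clopen in each of the two domains. By step 1 it is an up-set in the domain of $q_x$ and a down-set in the domain of $q_{x'}$. Apply Lemma~\ref{l-space}(b) to the layers $\{x\}\times X$ and $\{x'\}\times X$. It shows that the closure of $E$ is a clopen up-set and down-set of $X$. Hence $E$ is dense. The clopen sets $q_x^{-1}(u)$ and $q_{x'}^{-1}(u)$ have the same intersection with $E$, so they are equal.

\medskip

3) {\it For all $u\in Q$ and $x\in P$ we have
$$
(\{u\}\times Y)\cap(P\times X)=P_u\times X_u,\qquad(\{x\}\times X)\cap(Q\times Y)=Q_x\times Y_x,
$$
where $P_u\subseteq P$, $Q_x\subseteq Q$ are nonempty and $X_u$, $Y_x$ are nonempty unsplit layers.}

The first intersection $N$ is nonempty by density and unsplit by Lemma~\ref{l-space}(b). If $(x,\xi)\le(x',\xi')$ lie in $N$, then $(x',\xi)\in N$ by convexity, and $q_x=q_{x'}$ by step 2. So the locally constant function $(x,\xi)\mapsto q_x^{-1}(u)$ is constant on $N$. Its value $X_u$ is a layer by Lemma~\ref{l-space}(c), and it is unsplit because $N=P_u\times X_u$ is. The second equality is symmetric.

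\medskip

4) {\it We have $(P\times X)\cap(Q\times Y)=P\times X_0=Q\times Y_0$ for some $X_0\subseteq X$ and $Y_0\subseteq Y$. Any two of the sets $X_u$ are equal or disjoint, and so are any two of the $Y_x$.}

Let $x\le x'$, and let $X_u=q_x^{-1}(u)$ be a nonempty fibre of $q_x$. The layer $\{x'\}\times X_u$ is unsplit. So the part of $X_u$ on which $q_{x'}$ is defined is unsplit and dense in $X_u$. For $\xi\le\xi'$ in this part,
$$
q_x(\xi')=u=q_x(\xi)\le q_{x'}(\xi),
$$
whence $q_{x'}(\xi')=q_{x'}(\xi)$ by step 1. Thus $q_{x'}$ is constant on this part. As its fibres are closed, $X_u$ lies in a fibre of $q_{x'}$. Dually, each fibre of $q_{x'}$ lies in a fibre of $q_x$. Since $P$ is connected, all the $q_x$ have the same nonempty fibres, and so the same domain $X_0$. The remaining assertions are symmetric.

\medskip

5) {\it The decompositions.} A connected component of the poset in step 4 has the form $P\times X_1=Q\times Y_1$. Apply Hashimoto's theorem to it. For $x=(w,c)$, intersecting $Q_x\times Y_x$ with this component gives
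$$
Q_x=\{w\}\times D,\qquad Y_x\cap Y_1=\{c\}\times Z.
$$
By step 4, $Y_x$ depends only on $c$. Similarly $P_u=\{w\}\times C$ for $u=(w,d)$.

The idempotent $e_x$ represents $\{x\}\times X$. By Lemma~\ref{l-space}(c), $b'_{xu}$ represents $Y_x$ for $u\in Q_x$, and $b'_{xu}=0$ for $u\notin Q_x$. Fix $x$ and $u\in Q_x$, and put $t=b'_{xu}$. Let $T=\tau A\tau$, where $\tau$ represents the layer $(\{x\}\times X)\cap(\{u\}\times Y)$. By Lemma~\ref{l-space}(c) again, $tf_u$ represents this layer and $tf_{Q_x}$ represents $\{x\}\times X$. Hence $T\cong tSt$ and
$$
R\cong e_xAe_x\cong(tf_{Q_x})A(tf_{Q_x})\cong FI(D,T).
$$
In the last isomorphism we use that the nonempty intersections of segments of $Q$ with $\{w\}\times D$ are exactly the segments of $\{w\}\times D$. The definition of $T$ is symmetric, so also $S\cong FI(C,T)$.

\medskip

6) {\it The finiteness conditions.} Let $w\le w'$ and $d\le d'$, and put $x=(w,c)$, $y=(w',c)$, $u=(w,d)$, $v=(w',d')$. Then $b'_{xu}$ and $b'_{yv}$ represent the same nonempty layer, so $b'_{xu}Sb'_{yv}\ne0$. By~\eqref{e-bb},
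\begin{equation}\label{e-star}
\alpha\langle u,v\rangle\ne0\quad\text{for some }\alpha\in e_xAe_y.
\end{equation}

Suppose that a segment of $W$ contains distinct elements $w_1,w_2,\ldots$. If $d<d'$ in $D$, then~\eqref{e-star} contradicts Lemma~\ref{l-baire} for $x_n=y_n=(w_n,c)$, $u_n=(w_n,d)$, $v_n=(w_n,d')$. Since $D$ is connected, $|D|=1$. By symmetry $|C|=1$, and (i) holds.

Suppose that $D$ has an infinite segment $[d_0,d^*]$, and choose distinct $d_1,d_2,\ldots$ in it, different from $d_0$. If $C$ contains distinct $c_1,c_2,\ldots$, we get the same contradiction for $x_n=y_n=(w,c_n)$, $u_n=(w,d_0)$, $v_n=(w,d_n)$. So $C$ is finite.

Under the same assumption on $D$, let $w<w'$ in $W$. Put $x=(w,c)$, $y=(w',c)$, $u_n=(w,d_n)$, $v_n=(w',d_n)$. As $e_xAe_y\subseteq Ae_{xy}$, \eqref{e-star} gives $u'_n\in[u_n,v_n]$ with $e_{xy}\langle u'_n,v_n\rangle\ne0$. Here $u'_n\ne v_n$, because $e_{xy}=e_xe_{xy}$ and $b'_{xv_n}=0$. The distinct segments $[u'_n,v_n]$ all lie in $[(w,d_0),(w',d^*)]$. This is impossible, since $e_{xy}$ is finitary over $Q$. Thus $|W|=1$, and (iii) holds.

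The case of an infinite segment in $C$ is symmetric. In the remaining case (ii) holds. $\blacksquare$

\begin{cor}\label{c-ind}
An indecomposable ring $R$ fails to determine posets iff $R\cong FI(C,T)\cong FI(D,T)$ for some ring $T$ and posets $C\not\cong D$ such that both are locally finite or one is finite.
\end{cor}

{\bf Proof.} If such $C$ and $D$ exist, then $FI(C,R)\cong FI(D,R)$ by~\eqref{e-swap}. If they do not, then by Theorem~\ref{t-ref} the components paired off by any isomorphism $FI(P,R)\cong FI(Q,R)$ are isomorphic. $\blacksquare$

\medskip

We finish with the Noetherian case. For locally finite posets, Voss~\cite{vos} obtained a positive answer over indecomposable semiperfect rings. Abrams, Haefner and del R\'{\i}o~\cite{ahr} obtained one for finite posets over a class of rings containing the Noetherian ones. They also found a finite-dimensional algebra over which it fails for infinite posets. The next theorem describes all the exceptions.

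Call two rings {\it akin} if they are isomorphic to $I(C,T)$ and $I(D,T)$ for some ring $T$ and finite posets $C$, $D$.

\begin{thrm}\label{t-noeth}
Let $R$ have no infinite set of orthogonal idempotents; for example, let $R$ be left or right Noetherian. Write $R=R_1\times\dots\times R_n$ with indecomposable factors. Then $R$ determines posets iff some $R_k$ is isomorphic to every factor $R_l$ akin to it. In particular, $R$ determines posets if $n=1$.
\end{thrm}

{\bf Proof.} First let $n=1$, and suppose that $R$ does not determine posets. The ring $T$ of Corollary~\ref{c-ind} is indecomposable and does not determine posets either. One of $C$, $D$ has more than one element, so $T\cong eRe$ for an idempotent $e\ne0,1$. Repeating the argument gives a strictly decreasing infinite sequence of idempotents of $R$. Its consecutive differences are nonzero and orthogonal, a contradiction. Now let $n$ be arbitrary.

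\emph{Sufficiency.} Let $R_1$ have the stated property, and let $m$ be the number of factors isomorphic to it. An isomorphism $FI(P,R)\cong FI(Q,R)$ pairs off the indecomposable factors $FI(P_i,R_k)$ and $FI(Q_j,R_l)$. For each such pair $R_k$ and $R_l$ are akin: the posets $C$, $D$ of Theorem~\ref{t-ref} are finite by the assumption on $R$. So $R_k\cong R_1$ iff $R_l\cong R_1$, and in that event $P_i\cong Q_j$ by the case $n=1$. Hence, if a connected poset occurs $\kappa$ times among the components of $P$ and $\lambda$ times among those of $Q$, then $m\kappa=m\lambda$. Thus $\kappa=\lambda$, and $P\cong Q$.

\emph{Necessity.} Suppose that each $R_k$ is akin to a factor $R_{k'}\not\cong R_k$. Write $R_k\cong I(C_k,T_k)$ and $R_{k'}\cong I(D_k,T_k)$, where $C_k\not\cong D_k$ are finite and necessarily connected. Let $E=D_1\times\dots\times D_n$, and let $E_k$ be obtained from $E$ by replacing $D_k$ with $C_k$. Then
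\begin{equation}\label{e-absorb}
I(E,R_k)\cong I(E_k,R_{k'}).
\end{equation}
Also $E_k\not\cong E$, by the case $n=1$ applied to the ring $I(\prod_{l\ne k}D_l,\mathbb Q)$.

Let $Q$ be the disjoint union of countably infinitely many copies of each $E_k$, and let $P$ be the disjoint union of $Q$ and $E$. Then $P\not\cong Q$. The ring $I(P,R)$ is the product of $I(Q,R)$ and the $n$ rings~\eqref{e-absorb}, each of which already occurs infinitely often as a factor of $I(Q,R)$. Hence $I(P,R)\cong I(Q,R)$. $\blacksquare$

\end{document}
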